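# When Types Ramify and Handlers Get Checked

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catozi, Dal Lago and Sekiyama proved that reachability is decidable for HEB, a type system for effect handlers in which a computation type is a single finite sequence of operations. We add choice and recursion to these types, subject to a ramification condition, and prove that full MSO model checking is decidable. The condition is sharp. Fix any set of HEPCF handler types at which continuations may be used: either the set can be ramified, and MSO model checking is decidable, or reachability is already undecidable. We also settle their conjecture on type checking for HEB, which fails for unannotated terms and holds for annotated ones.

## 1 Introduction

*Higher-order model checking* (HOMC) rests on Ong's theorem that trees generated by simply typed recursive programs have decidable monadic second-order (MSO) theories [13]. The theorem survives the addition of algebraic operations, but not of handlers. Dal Lago and Ghyselen showed that reachability is undecidable in HEPCF, a simply typed calculus with handlers and finite base types [6]. Decidability has since been recovered by restricting the form of handlers [6] and by tracking answer types [7, 15, 16].

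Catozi, Dal Lago and Sekiyama [4] took a different route. Their *behavioral* type system HEB records which operations a computation performs, and in which order. Each HEB type has finitely many intersection-type refinements, from which they deduce that reachability is decidable. However, all branches of an HEB computation must follow the same finite sequence of operations. A loop that reads until the end of a file has no type. They propose recursive behavioral types as future work, and observe that the finite refinement property fails for HEPCF, whose types allow operations to repeat.

This leaves two questions. How much recursion can behavioral types support? And exactly which handler types cause undecidability? Our contributions are the following.

- We define HEBR, an extension of HEB with choice and recursion. Recursive types carry *tiers*, and a handler that uses its continuation freely must answer at a lower tier (Section 4).
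- We prove that reachability and full MSO model checking are decidable for HEBR (Theorem 5.4).
- We prove a dichotomy for HEPCF. For every choice of the types at which handlers may use continuations, a cycle condition separates decidable MSO model checking from undecidable reachability (Theorem 6.5). It follows that the order on tiers cannot be relaxed (Corollary 6.6).
- We show that type checking for HEB, conjectured decidable in [4], is undecidable, and that it becomes decidable with annotations (Theorem 7.1).

Sections 2 and 3 give an overview and the preliminaries. Proofs not given in the text are in the appendices.

## 2 A High-Level View

Write $M!\Sigma$ for the type of computations that return values of type $M$ and use operations from $\Sigma$. Let $\Sigma=\{\sigma:\mathbf 1\rightsquigarrow\mathbf 1\}$. A thunk of type $N_\Sigma=\mathbf 1\to\mathbf 1!\Sigma$ that performs $\sigma$ exactly $n$ times is a numeral [6], and a handler for $\Sigma$ is an iterator over numerals. With $\Sigma'$ a renamed copy of $\Sigma$, consider the handler types

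$$\mathbf 1!\Sigma\Rightarrow\mathbf 2!\emptyset,\qquad \mathbf 1!\Sigma\Rightarrow\mathbf 1!\Sigma',\qquad \mathbf 1!\Sigma\Rightarrow(N_\Sigma\to\mathbf 1!\emptyset)!\emptyset .$$

All three handle $\mathbf 1!\Sigma$, which has infinitely many refinements [4]. Yet the first two together give a decidable calculus, while the third alone gives an undecidable one.

Church encodings explain the difference. A simply typed Church numeral iterates at one carrier type, which can be chosen large enough to contain finitely many answer types. This works unless an answer type contains the numerals being encoded, as the third one does. Tiers exclude that circularity. Sequencing and tail-resumptive handlers can reuse the carrier of their context, so they need not lower the tier.

For the converse we must exploit an *arbitrary* circularity. The answer type may hide numerals deep in a negative position and leave no room for the pairs normally used to compute predecessors. We show that it always supports pure iteration, and that pure iteration suffices to simulate a counter machine.

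## 3 Effect Handlers and Their Trees

**Terms.** We use the calculus HE of [4], grouping sequencing and handling together as *frames* $K$:

$$\begin{aligned}
v,w&::=n\mid x\mid\lambda x.t\mid\mathsf{fix}\,x.v\qquad(n\ge1)\\
s,t,u&::=v\,w\mid\mathsf{return}(v)\mid\sigma(v;y.t)\mid\mathsf{case}(v;t_1,\dots,t_n)\mid K\langle t\rangle\\
K&::=\mathsf{let}\ x=\diamond\ \mathsf{in}\ u\mid\mathsf{with}\ h\ \mathsf{handle}\ \diamond
\end{aligned}$$

A handler $h$ has one clause $\mathsf{return}(x)\mapsto u$ and at most one clause $\sigma(x;r)\mapsto u_\sigma$ per operation. For both kinds of frame, $u$ is the *return body*. Reduction is closed under frames and generated by

$$\begin{aligned}
(\lambda x.t)\,v&\to t[v/x], & (\mathsf{fix}\,x.v)\,w&\to v[\mathsf{fix}\,x.v/x]\,w,\\
\mathsf{case}(i;t_1,\dots,t_n)&\to t_i, & K\langle\mathsf{return}(v)\rangle&\to u[v/x],
\end{aligned}$$

$$K\langle\sigma(v;y.s)\rangle\to\begin{cases}\sigma(v;y.K\langle s\rangle)&\text{if $K$ is a let,}\\ u_\sigma[v/x,\ \lambda y.K\langle s\rangle/r]&\text{if $K$ is a handler.}\end{cases}$$

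The *reachability problem* asks whether a closed $t$ satisfies $t\to^*\mathsf{return}(v)$ for some $v$.

A clause $\sigma(x;r)\mapsto u_\sigma$ is *abortive* if $r$ is not free in $u_\sigma$. It is *tail-resumptive* if $u_\sigma$ is generated by

$$T::=s\mid r\,v\mid\tau(v;y.T)\mid\mathsf{case}(v;T_1,\dots,T_n)\mid\mathsf{let}\ y=s\ \mathsf{in}\ T,$$

where $r$ is not free in $s$ or $v$. A handler has either property if all its operation clauses do.

**Simple types.** All our systems have base types $\mathbf n$, containing $1,\dots,n$, and function types from value types to computation types. They share the usual simply typed rules for integers, variables, abstraction, application, $\mathsf{fix}$ at function types, and $\mathsf{case}$, whose branches have a common type.

In HEPCF, computation types have the form $M!\Sigma$, where the *signature* $\Sigma$ declares finitely many operations $\sigma:A\rightsquigarrow B$. Types are finite expressions. The term $\mathsf{return}(v)$ has type $M!\Sigma$ if $v:M$. The term $\sigma(v;y.t)$ has that type if $v:A$ and $t:M!\Sigma$ under $y:B$. The two parts of a let share their signature. A handler of type $M!\Sigma\Rightarrow U$ has a clause for each operation of $\Sigma$. Its bodies have type $U$, under $x:M$ for the return clause and under $x:A,\ r:B\to U$ for $\sigma$.

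In HEB, computation types have the forms $\mathsf{return}[M]$ and $\sigma[A]\{B\to E\}$, introduced by the corresponding term formers. A let replaces the leaf $\mathsf{return}[M]$ in the type of its first part by the type of its body under $x:M$. A handler has type $\mathsf{return}[M]\Rightarrow F$ if its return body has type $F$ under $x:M$. It has type $\sigma[A]\{B\to E\}\Rightarrow F$ if it has some type $E\Rightarrow G$ such that $u_\sigma:F$ under $x:A,\ r:B\to G$.

**Model checking.** The $\lambda Y$-calculus is the simply typed $\lambda$-calculus over one ground type $o$, with fixpoint combinators and first-order constants. We use Ong's theorem in the following form.

**Theorem 3.1** ([13]; see also [14]). *Given a closed $\lambda Y$-term of type $o$ and an MSO sentence, it is decidable whether the Böhm tree of the term satisfies the sentence.*

## 4 Ramified Behavioral Typing

### 4.1 Types

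A *type table* is a finite set $Q$ of computation types, treated as names. Value types are

$$M,A,B::=\mathbf n\mid M\to E\qquad(n\ge0,\ E\in Q).$$

Each $E\in Q$ has a finite set of *alternatives*: at most one of the form $\mathsf{return}[M]$ and, for each $\sigma$, at most one of the form $\sigma[A]\{B\to E'\}$. The latter gives a *continuation edge* from $E$ to $E'$. There is a *value edge* from $E$ to every name appearing in such an $M$, $A$ or $B$. We require that no cycle contain a value edge.

A *block* is a strongly connected component for the continuation edges. It is *recursive* if it contains such an edge. An operation alternative is *internal* if its continuation edge stays in the block, and is an *exit* otherwise.

The table gives each recursive block a *tier* $\ge1$. All other blocks have tier $0$. The *rank* of $E$ is the largest tier of a block reachable from $E$ along edges of either kind, including the block of $E$.

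### 4.2 The HEBR Type System

Besides the shared rules, HEBR has

$$\frac{\Gamma\vdash v:M\quad\mathsf{return}[M]\in E}{\Gamma\vdash\mathsf{return}(v):E}\qquad
\frac{\Gamma\vdash v:A\quad\Gamma,y:B\vdash t:E'\quad\sigma[A]\{B\to E'\}\in E}{\Gamma\vdash\sigma(v;y.t):E}$$

$$\frac{\Gamma\vdash K:E\Rightarrow F\quad\Gamma\vdash t:E}{\Gamma\vdash K\langle t\rangle:F}\qquad
\frac{y:\mathbf 0\in\Gamma\quad \mathrm{fv}(t)\subseteq\mathrm{dom}\,\Gamma}{\Gamma\vdash t:E}\ (\mathsf{dead})$$

Rule $(\mathsf{dead})$ types continuations that can never be resumed.

Frames are typed one block at a time. Choose a block $S$ and an *answer map* $\varphi:S\to Q$. The frame rule derives $\Gamma\vdash K:E\Rightarrow\varphi(E)$, for any $E\in S$, from the following premises for every $D\in S$.

1. For $\mathsf{return}[M]\in D$, the return body satisfies $\Gamma,x:M\vdash u:\varphi(D)$.
2. For $\sigma[A]\{B\to D'\}\in D$, put $G=\varphi(D')$ if the alternative is internal. If it is an exit, $G$ is given by a premise $\Gamma\vdash K:D'\Rightarrow G$. A let must satisfy $\sigma[A]\{B\to G\}\in\varphi(D)$. A handler must have a $\sigma$-clause with $\Gamma,x:A,r:B\to G\vdash u_\sigma:\varphi(D)$.

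Each instance of the rule must also be in one of three *modes*. This is the ramification condition.

- **Flat.** The map $\varphi$ is constant. Either $S$ is not recursive, or $K$ is a handler whose clauses for internal alternatives are abortive.
- **Tail.** The block $S$ is recursive, and $\varphi(S)$ lies in one block $S'$ with $\mathrm{tier}(S')\le\mathrm{tier}(S)$. The frame is a let, or a handler whose clauses for internal alternatives are tail-resumptive.
- **General.** The frame is a handler, and $\mathrm{rank}(\varphi(D))<\mathrm{tier}(S)$ for all $D\in S$.

**Proposition 4.1.** *HEBR strictly extends HEB.*

*Proof.* Given an HEB derivation, take its computation types as a table, each with one alternative. All blocks are non-recursive singletons. Induction on the type in the hole turns each typing of a let or a handler into a sequence of flat instances of the frame rule.

For strictness, write alternatives as sums and take

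$$E=\mathit{open}[\mathbf 1]\{\mathbf 1\to L\},\quad L=\mathit{read}[\mathbf 1]\{\mathbf 2\to L\}+\mathit{close}[\mathbf 1]\{\mathbf 1\to R\},\quad R=\mathsf{return}[\mathbf 1].$$

The program

$$\mathit{open}\big(1;\_.\,(\mathsf{fix}\,f.\lambda\_.\,\mathit{read}(1;b.\,\mathsf{case}(b;\,f\,1,\ \mathit{close}(1;\_.\mathsf{return}(1)))))\,1\big)$$

has type $E$. In HEB, the result type of $f$ would have to contain itself properly. ∎

If $L$ has tier $2$, this program can be placed under a multi-shot or state-passing handler that itself follows a recursive protocol of tier $1$.

A type $E$ is *first-order* if the types reachable from it along continuation edges mention only base value types. A closed $t:E$ then has an *effect tree*:

- it is $\bot$ if $t$ diverges;
- it is a leaf $\mathsf{return}_a$ if $t\to^*\mathsf{return}(a)$;
- if $t\to^*\sigma(a;y.s)$ and $\sigma[\mathbf n]\{\mathbf m\to E'\}\in E$, it is an $m$-ary node $\sigma_a$ whose children are the trees of $s[1/y],\dots,s[m/y]$ at type $E'$.

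Proposition 5.3 shows that these cases are exhaustive. *MSO model checking* asks whether this tree satisfies a given MSO sentence. The same definitions apply to HEPCF.

## 5 Ramified Typing and Model Checking

We translate derivations into $\lambda Y$. Equations between $\lambda Y$-terms mean $\beta\eta$-conversion together with $Yf=f(Yf)$. Convertible closed terms of type $o$ have the same Böhm tree.

A constant $\checkmark:o\to o$ records reduction steps. It extends to every type by $\checkmark c=\lambda\bar z.\checkmark(c\,\bar z)$.

### 5.1 Translating Types

Call $X$ a *retract* of $C$ if there are closed terms $e:X\to C$ and $p:C\to X$ with

$$p(e\,x)=x,\qquad p(\checkmark c)=\checkmark(p\,c).$$

This relation is reflexive and transitive. Any simple types $X_i=\bar A_i\to o$, for $1\le i\le k$, are retracts of their *join* $\bar A_1\to\cdots\to\bar A_k\to o$. Indeed, take $e_i\,x=\lambda\bar z_1\cdots\bar z_k.\,x\,\bar z_i$, and let $p_i$ supply divergent terms for all arguments other than $\bar z_i$.

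Define *carriers* by setting $C_0=o$ and letting $C_{\ell+1}$ be the join of $C_\ell$ and all $[\![F]\!]$ with $\mathrm{rank}(F)\le\ell$. Put

$$[\![\mathbf n]\!]=o^n\to o,\qquad[\![M\to E]\!]=[\![M]\!]\to[\![E]\!],\qquad[\![E]\!]=\mathrm{Alg}_S\to C,$$

where $S$ is the block of $E$ and $C=C_{\mathrm{tier}(S)}$. The *algebra* $\mathrm{Alg}_S$ is a curried list of arguments, one for each alternative of each $D\in S$:

| Alternative | Argument type |
|---|---|
| $\mathsf{return}[M]$ | $[\![M]\!]\to C$ |
| internal $\sigma[A]\{B\to D'\}$ | $[\![A]\!]\to([\![B]\!]\to C)\to C$ |
| exit $\sigma[A]\{B\to D'\}$ | $[\![A]\!]\to([\![B]\!]\to[\![D']\!])\to C$ |

This definition is well founded. The carrier involves only types of rank smaller than that of $E$. Every other type involved has no greater rank and lies in a strictly lower block in the reachability order.

The constructors are

$$\mathrm{ret}_E\,x=\lambda\bar\alpha.\,\alpha_{E,\mathrm{ret}}\,x,\qquad
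\mathrm{op}_{E,\sigma}\,x\,k=\begin{cases}\lambda\bar\alpha.\,\alpha_{E,\sigma}\,x\,(\lambda y.\,k\,y\,\bar\alpha)&\text{(internal)},\\ \lambda\bar\alpha.\,\alpha_{E,\sigma}\,x\,k&\text{(exit)}.\end{cases}$$

### 5.2 Translating Derivations

We denote a derivation by its subject. An instance of $(\mathsf{dead})$ becomes a closed divergent term, and an integer $i:\mathbf n$ becomes the $i$-th projection. The other clauses are

$$\begin{aligned}
[\![x]\!]&=x, & [\![\lambda x.t]\!]&=\lambda x.[\![t]\!],\\
[\![v\,w]\!]&=\checkmark([\![v]\!]\,[\![w]\!]), & [\![\mathsf{fix}\,x.v]\!]&=Y(\lambda x.\lambda z.\checkmark([\![v]\!]\,z)),\\
[\![\mathsf{return}(v)]\!]&=\mathrm{ret}_E\,[\![v]\!], & [\![\sigma(v;y.t)]\!]&=\mathrm{op}_{E,\sigma}\,[\![v]\!]\,(\lambda y.[\![t]\!]),
\end{aligned}$$

$$[\![\mathsf{case}(v;t_1,\dots,t_n)]\!]=\lambda\bar z.\checkmark\big([\![v]\!]\,([\![t_1]\!]\bar z)\cdots([\![t_n]\!]\bar z)\big),\qquad[\![K\langle t\rangle]\!]=[\![K]\!]_E\,[\![t]\!]\quad(t:E).$$

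It remains to translate an instance of the frame rule with block $S$ and answer map $\varphi$. Let $b_{D,\mathrm{ret}}$ be the translation of the return body at $D$. Let $b_{D,\sigma}$ be the translation of $u_\sigma$ at $D$ for a handler, and $\mathrm{op}_{\varphi(D),\sigma}\,x\,r$ for a let.

Depending on the mode, split $[\![\varphi(D)]\!]$ into initial arguments $\bar\pi$, independent of $D$, and a remaining type $X_D$:

| Mode | $\bar\pi$ | $X_D$ |
|---|---|---|
| flat | all arguments | $o$ |
| tail | the algebra of $S'$ | $C_{\mathrm{tier}(S')}$ |
| general | none | $[\![\varphi(D)]\!]$ |

In each mode, ramification makes $X_D$ a retract of $C_{\mathrm{tier}(S)}$, say by $e_D$ and $p_D$. For $E\in S$ define $[\![K]\!]_E=\lambda c\,\bar\pi.\ p_E(c\,\bar\beta)$, where

$$\begin{aligned}
\beta_{D,\mathrm{ret}}&=\lambda x.\ e_D\big(\checkmark b_{D,\mathrm{ret}}\ \bar\pi\big),\\
\beta_{D,\sigma}&=\lambda x\,k.\ e_D\big(\checkmark b_{D,\sigma}[\lambda y\,\bar\pi'.\,p_{D'}(k\,y)/r]\ \bar\pi\big)&&\text{(internal)},\\
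\beta_{D,\sigma}&=\lambda x\,k.\ e_D\big(\checkmark b_{D,\sigma}[\lambda y.\,[\![K]\!]_{D'}(k\,y)/r]\ \bar\pi\big)&&\text{(exit)}.
\end{aligned}$$

In the last line, $[\![K]\!]_{D'}$ translates the premise for that exit.

### 5.3 Simulation and Decidability

The continuation supplied in the internal case ignores its arguments $\bar\pi'$. The first lemma justifies this.

**Lemma 5.1 (Fixed Parameters).** *For every internal alternative,*
$$b_{D,\sigma}\ \bar\pi=b_{D,\sigma}[\lambda y\,\bar\pi'.\,r\,y\,\bar\pi/r]\ \bar\pi .$$

**Lemma 5.2 (Frame Equations).** *Whenever $E$ has the alternatives concerned, with $E'$ the target of the one for $\sigma$,*

1. $[\![K]\!]_E(\checkmark c)=\checkmark([\![K]\!]_E\,c)$;
2. $[\![K]\!]_E(\mathrm{ret}_E\,x)=\checkmark b_{E,\mathrm{ret}}$;
3. $[\![K]\!]_E(\mathrm{op}_{E,\sigma}\,x\,k)=\checkmark b_{E,\sigma}[\lambda y.[\![K]\!]_{E'}(k\,y)/r]$.

These equations give progress, subject reduction and correctness of the translation together.

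**Proposition 5.3 (Simulation).** *Let $\vdash t:E$. Either $t$ is a return or an operation call, typed by the corresponding rule, or $t\to t'$ and there is a derivation of $\vdash t':E$ over the same table with $[\![t]\!]=\checkmark[\![t']\!]$.*

**Theorem 5.4 (Decidability).** *Reachability is decidable for closed computations typed in HEBR. MSO model checking is decidable for those of first-order type.*

*Proof.* Let $E$ be first-order. We define $\mathrm{pr}_E:[\![E]\!]\to o$ by induction on blocks. Let $e,p$ exhibit $o$ as a retract of the carrier of the block of $E$, and put $\mathrm{pr}_E=\lambda c.\,p(c\,\bar\gamma)$. For alternatives $\mathsf{return}[\mathbf n]$ and $\sigma[\mathbf n]\{\mathbf m\to D'\}$ of $D$, take

$$\gamma_{D,\mathrm{ret}}=\lambda x.\,e(x\ \mathsf{return}_1\cdots\mathsf{return}_n),\qquad\gamma_{D,\sigma}=\lambda x\,k.\,e(x\,W_1\cdots W_n),$$

$$W_a=\sigma_a\ (q(k\,[\![1]\!]))\cdots(q(k\,[\![m]\!])).$$

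Here $q=p$ for an internal alternative and $q=\mathrm{pr}_{D'}$ for an exit. Unfolding gives

$$\mathrm{pr}_E(\checkmark c)=\checkmark(\mathrm{pr}_E\,c),\qquad\mathrm{pr}_E(\mathrm{ret}_E[\![a]\!])=\mathsf{return}_a,$$

$$\mathrm{pr}_E(\mathrm{op}_{E,\sigma}[\![a]\!]\,k)=\sigma_a\ (\mathrm{pr}_{E'}(k[\![1]\!]))\cdots(\mathrm{pr}_{E'}(k[\![m]\!])).$$

By Proposition 5.3, one of these equations applies to $\mathrm{pr}_E[\![t]\!]$ for every closed $t:E$. It produces a constructor whose arguments again have this form, since translation commutes with substitution (Appendix A).

By coinduction, the Böhm tree of $\mathrm{pr}_E[\![t]\!]$ is therefore the effect tree of $t$ with one $\checkmark$ inserted per reduction step. In particular, each $\bot$ appears as an infinite $\checkmark$-chain. Contracting the finite maximal chains and replacing the infinite ones by $\bot$ is an MSO interpretation. Theorem 3.1 now gives the second claim.

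For reachability at an arbitrary type, put $t$ under a handler whose return body is $\mathsf{return}(1)$ and whose body for every operation in the table is $\mathsf{return}(2)$. This handler is typable in flat mode on every block, with answer type $\mathsf{return}[\mathbf 2]$. Then ask whether the resulting tree is $\mathsf{return}_1$. ∎

The derivation need not be part of the input. If $t$ is known to be typable, one can be found by enumeration.

## 6 HEPCF Revisited

### 6.1 Policies

A *policy* is a pair $\mathcal P=(\mathcal H,\mathcal T)$ of arbitrary sets of HEPCF handler types. The calculus $\mathrm{HEPCF}[\mathcal P]$ admits a handler if it is abortive, or has a type in $\mathcal H$, or is tail-resumptive and has a type in $\mathcal T$. Thus a policy restricts only the use of continuations. A signature $\Sigma$ is *resumable* if some type $M!\Sigma\Rightarrow U$ belongs to $\mathcal H\cup\mathcal T$.

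The *components* of a function type $L\to M!\Sigma$ are of two kinds:

- the *positive* ones are $M$ and the parameter types $A$ of the operations $\sigma:A\rightsquigarrow B$ in $\Sigma$;
- the *negative* ones are $L$ and, if $\Sigma$ is resumable, the result types $B$ of those operations.

An *access path* from $U$ to $\Sigma'$ is a sequence of types $T_0,\dots,T_k$, with $k\ge0$, in which $T_0=\mathbf 1\to U$, each $T_{i+1}$ is a component of $T_i$, and $T_k$ has the form $L\to M!\Sigma'$.

**Definition 6.1.** The *graph of $\mathcal P$* has the nonempty signatures as vertices. It has

- a *strict* edge $\Sigma\to\Sigma'$ if some $M!\Sigma\Rightarrow U$ is in $\mathcal H$ and there is an access path from $U$ to $\Sigma'$;
- a *weak* edge $\Sigma\to\Sigma'$ if some $M!\Sigma\Rightarrow M'!\Sigma'$ is in $\mathcal T$.

The policy is *ramified* if no cycle contains a strict edge.

For a finite policy this can be checked in polynomial time.

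**Proposition 6.2.** *If $\mathcal P$ is ramified, every closed computation of $\mathrm{HEPCF}[\mathcal P]$ is typable in HEBR. First-order types and their effect trees are preserved.*

*Proof.* A derivation uses finitely many handler types, and shrinking $\mathcal P$ only removes edges. So we may assume that $\mathcal P$ is finite.

Use the computation types occurring in the derivation as names. Give $M!\Sigma$ the alternative $\mathsf{return}[M]$ and, for each $\sigma:A\rightsquigarrow B$ in $\Sigma$, the alternative $\sigma[A]\{B'\to M!\Sigma\}$. Here $B'=\mathbf 0$ if $B$ is a function type and $\Sigma$ is not resumable, and $B'=B$ otherwise. Value edges decrease the size of types, so this is a table. Its blocks are singletons, recursive exactly when $\Sigma\ne\emptyset$.

For $\Sigma\neq\emptyset$, let the tier of $M!\Sigma$ be one plus the largest number of strict edges on a path from $\Sigma$. This is finite because $\mathcal P$ is finite and ramified. Tiers decrease along strict edges and do not increase along weak ones. The signatures of the types reachable from $U$ in the table are exactly those with an access path from $U$.

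Now retype the derivation, using $(\mathsf{dead})$ for the continuations of operation calls with $B'=\mathbf 0$. Abortive handlers and frames over the empty signature are flat. The remaining lets keep their signature, so they are in tail mode. The remaining handlers act on resumable signatures. They are in tail mode if admitted through $\mathcal T$, and in general mode if admitted through $\mathcal H$. First-order types are unaffected by the replacement of $B$ with $B'$. ∎

### 6.2 Computing Along a Cycle

We now program in $\mathrm{HEPCF}[\mathcal P]$, with the following conventions. Put $Z=\mathbf 1!\emptyset$ and $\neg T=T\to Z$. Let $\Omega$ be a divergent computation. Let $d$ be a default value of whichever type is required, namely $1$ or $\lambda\_.\Omega$. Write $t;u$ for a let with an unused variable. Omitted handler clauses have body $\Omega$. Define

$$\mathrm{run}(t)=\mathsf{with}\ \{\mathsf{return}(x)\mapsto\mathsf{return}(x)\}\ \mathsf{handle}\ t .$$

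This handler is abortive, so it converts $M!\Sigma$ to $M!\Sigma'$ for any two signatures.

**Numerals.** Fix an operation $\sigma_\Sigma$ in each nonempty $\Sigma$. A closed computation $t:M!\Sigma$ *counts* $0$ if it reduces to a return. It *counts* $n+1$ if $t\to^*\sigma_\Sigma(w;y.t')$ and $t'[d/y]$ counts $n$. If $t$ counts $n$, so does $t;\mathsf{return}(d)$, and so does any computation reducing to $t$.

For a closed value $v$ of type $N_\Sigma=\mathbf 1\to\mathbf 1!\Sigma$, write $v\models n$ if $v\,1$ counts $n$. The zero $\lambda\_.\mathsf{return}(1)$ and the successor $x\mapsto\lambda\_.\sigma_\Sigma(d;\_.\,x\,1)$ give numerals $\overline n\models n$. An abortive handler gives a zero test of type $\mathbf 2!\emptyset$:

$$\mathsf{with}\ \{\mathsf{return}(\_)\mapsto\mathsf{return}(1),\ \sigma_\Sigma(\_;\_)\mapsto\mathsf{return}(2)\}\ \mathsf{handle}\ x\,1 .$$

**Routines.** For closed $t,u:Z$, write $t\Rrightarrow u$ if $t\to^*\mathcal E\langle u\rangle$ for some stack of frames $\mathcal E$ with $\mathcal E\langle\mathsf{return}(1)\rangle\to^*\mathsf{return}(1)$. This relation is transitive and contains $\to^*$.

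A *routine* for $f:\mathbb N\to\mathbb N$ from $\Sigma$ to $\Sigma'$ is a computation with a free variable $x:N_\Sigma$, in one of two styles.

- A *direct* routine $P[x]:N_{\Sigma'}!\emptyset$ satisfies $P[v]\to^*\mathsf{return}(v')$ for some $v'\models f(n)$, whenever $v\models n$.
- A *CPS* routine $P[x,k]:Z$ satisfies $P[v,k]\Rrightarrow k\,v'$ for some $v'\models f(n)$, whenever $v\models n$ and $k:\neg N_{\Sigma'}$ is closed.

Every direct routine yields a CPS routine. In either style, routines compose, and there are routines from $\Sigma$ to $\Sigma$ for constants and for the maps $n\mapsto n+j$ with $j\ge0$. The zero test gives *definition by cases*: from $f,g,h$ we obtain the function equal to $g(n)$ if $f(n)=0$ and to $h(n)$ otherwise.

Fix an access path for each strict edge. The *style* of the edge is direct if its path has only positive steps, and CPS otherwise.

**Lemma 6.3 (Iteration).** *Let $\Sigma\to\Sigma'$ be a strict edge. If $\gamma$ has a routine from $\Sigma'$ to $\Sigma'$ in the style of this edge, then for every $n_0$ the function $m\mapsto\gamma^m(n_0)$ has a routine from $\Sigma$ to $\Sigma'$ in that style.*

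**Lemma 6.4 (Arithmetic).** *Let $\mathcal F$ be a class of functions $\mathbb N\to\mathbb N$ containing the constants and the maps $n\mapsto n+j$. Suppose it is closed under composition, definition by cases, and passing from $\gamma$ to $m\mapsto\gamma^m(n_0)$. Then $\mathcal F$ contains $n\mapsto n\bmod q$ for every $q\ge1$. For $1\le p<q$, it also contains a function $\mu_{p,q}$ with $\mu_{p,q}(pm)=qm$ for all $m$.*

*Proof.* Remainders are obtained by induction on $q$, the case $q=1$ being constant. For $q\ge2$, put $\gamma(0)=1$. For $k>0$, put $\gamma(k)=0$ if $k\bmod(q-1)=0$, and $\gamma(k)=k+1$ otherwise. Then $\gamma^n(0)=n\bmod q$.

Next, put $\delta(k)=k+1+q-p$ if this number is divisible by $q$, and $\delta(k)=k+1$ otherwise. The orbit of $0$ is
$$0,1,\dots,p-1,\ q,q+1,\dots,q+p-1,\ 2q,\dots$$
So $\mu_{p,q}(n)=\delta^n(0)$ works. ∎

### 6.3 The Dichotomy

**Theorem 6.5 (Dichotomy).** *Let $\mathcal P$ be any policy.*

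1. *If $\mathcal P$ is ramified, then reachability, and MSO model checking at first-order types, are decidable for $\mathrm{HEPCF}[\mathcal P]$.*
2. *Otherwise reachability is undecidable, already for closed computations of type $\mathbf 1!\emptyset$.*

*Proof.* Part 1 follows from Proposition 6.2 and Theorem 5.4. The HEBR derivation can be found by enumeration, so $\mathcal P$ need not be effectively given.

For part 2, take a cycle containing a strict edge. Choose a strict edge $\Sigma\to\Sigma'$ on it, of CPS style if there is one, and work in the style of this edge.

Every edge $\Sigma_1\to\Sigma_2$ of the cycle gives a routine for the identity from $\Sigma_1$ to $\Sigma_2$ in that style. For a strict edge, apply Lemma 6.3 to the successor and $n_0=0$, converting to CPS if necessary. For a weak edge, take

$$\mathsf{return}\big(\lambda\_.\ (\mathsf{with}\ h\ \mathsf{handle}\ (x\,1;\mathsf{return}(d)));\ \mathsf{return}(1)\big),$$

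where the tail-resumptive handler

$$h=\{\mathsf{return}(\_)\mapsto\mathsf{return}(d),\ \ \sigma_{\Sigma_1}(\_;r)\mapsto\sigma_{\Sigma_2}(d;\_.\,r\,d)\}$$

is given the type in $\mathcal T$ that witnesses the edge. It preserves counts, by induction on the count.

Composing along the rest of the cycle gives an identity routine from $\Sigma'$ to $\Sigma$. Together with Lemma 6.3, this shows that the functions with a routine from $\Sigma'$ to $\Sigma'$ satisfy the hypotheses of Lemma 6.4.

Halting from zero counters is undecidable for two-counter machines [12]. Represent counter values $a,b$ by any number $2^a3^b5^c$. Increments are $\mu_{1,2}$ and $\mu_{1,3}$. A counter is nonzero exactly when the remainder modulo $2$, respectively $3$, vanishes. In that case $\mu_{2,5}$, respectively $\mu_{3,5}$, decrements it.

For a machine with instructions $1,\dots,\ell$, define

$$V=\mathsf{fix}\,f.\lambda q.\,\mathsf{return}(\lambda x.\,\mathsf{case}(q;I_1,\dots,I_\ell)),\qquad \mathrm{go}_j=\lambda x.\,\mathsf{let}\ g=f\,j\ \mathsf{in}\ g\,x .$$

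For a halting instruction, $I_j=\mathsf{return}(1)$. Otherwise $I_j$ applies to $x$ the CPS routines for the test and update of instruction $j$, with the appropriate $\mathrm{go}_{j'}$ as continuation.

Substitute $V$ for $f$. A machine step then gives $\mathrm{go}_j\,v\Rrightarrow\mathrm{go}_{j'}\,v'$, using at least one reduction, where $v'$ represents the new counters if $v$ represents the old ones. If the machine halts, $\mathrm{go}_1\,\overline1$ returns. If it runs forever, $\mathrm{go}_1\,\overline1$ has an infinite reduction sequence and, by determinism, never returns. ∎

The theorem also shows that HEBR cannot use a more liberal comparison of tiers. Replace tiers by arbitrary labels on recursive blocks, and fix a reflexive relation $\succeq$ and a relation $\succ$ on labels. For a frame on a block labelled $a$, tail mode now requires $a\succeq b$ if $S'$ is recursive with label $b$. General mode requires $a\succ b$ for every label $b$ reachable from an answer type.

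**Corollary 6.6.** *In this system, MSO model checking is decidable if no cycle of $\succeq\cup\succ$ contains a $\succ$-step. Otherwise reachability is undecidable.*

*Proof.* In the first case, convert the finitely many labels of a derivation into tiers, as in Proposition 6.2. In the second, put $\Sigma_a=\{\sigma_a:\mathbf 1\rightsquigarrow\mathbf 1\}$ for each label $a$ on such a cycle. Place $\mathbf 1!\Sigma_a\Rightarrow\mathbf 1!\Sigma_b$ in $\mathcal H$ if $a\succ b$, and in $\mathcal T$ if $a\succeq b$. The programs built for Theorem 6.5(2) use only these signatures and $\emptyset$. They are typable once each $M!\Sigma_a$ is labelled $a$. ∎

## 7 Checking HEB Types

The authors of [4] conjecture that type checking for HEB is decidable, especially when variables are annotated. The answer depends on the annotations.

**Theorem 7.1.**

1. *It is undecidable whether a closed unannotated computation has type $\mathsf{return}[\mathbf 1]$ in HEB, and whether it has any HEB type.*
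2. *Type checking for HEB is decidable if the variables bound by $\lambda$, by $\mathsf{fix}$ and by operation calls are annotated with their types.*

The reason for part 1 is that HEB computation types are words, on which handlers can act as homomorphisms. Asking two handlers to produce the same type then expresses Post's correspondence problem.

## 8 Related Work

### 8.1 Model Checking and Handlers

The calculus, the finite behavioral types and the idea of retyping a handler along a type come from [4]. Theorem 5.4 extends the decidability theorem of that paper in both the programs and the specifications covered.

Dal Lago and Ghyselen [6] introduced the encoding of numbers as sequences of operations used in undecidability proofs, and Kobayashi [10] simplified their argument. Those proofs choose convenient handler types, whereas Theorem 6.5 works with the types it is given. Kobayashi also notes that checked exceptions preserve decidability, which corresponds to our flat mode. Our tail mode follows the idea behind the generic handlers of [6] and the treatment of tail-resumptive handlers by Sekiyama, Dal Lago and Unno [15].

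Sekiyama and Unno [16], and Endo and Terauchi [7], obtain decidability by recording answer types in computation types and applying a CPS translation. Answer-type polymorphism is added in [15]. Our translation is in that tradition, but a tier only bounds the answer types under which a computation may be used. Since HEB already contains programs outside those fragments [4], so does HEBR. We do not claim that HEBR contains them, as it has no subtyping. We know of no earlier necessary and sufficient condition on handler types.

### 8.2 Ramification and Iteration

Tiers come from implicit computational complexity, in the work of Bellantoni and Cook [1] and Leivant [11]. There they bound running time. Here general recursion remains available, and tiers serve to keep a Böhm–Berarducci encoding [2] simply typed. Recording steps with a delay constructor is a standard device [3]. Lemma 6.4 is inspired by Gladstone's theorem that pure iteration suffices for primitive recursion [8]. The multiplicative coding of counters follows Minsky [12] and Conway [5].

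## 9 Conclusion

Behavioral types admit choice and recursion with decidable MSO model checking, provided that handlers are ramified. In HEPCF, ramification is also necessary: every circular policy makes reachability undecidable, however deeply the circularity is buried in the answer types.

The dichotomy leaves abortive handlers unrestricted. For general behavioral types it classifies relations on tiers (Corollary 6.6), not individual handler types. For those, ramification is only a sufficient condition, since a loop through the result type $\mathbf 0$, for instance, can never be followed. Their exact classification remains open.

## References

1. S. Bellantoni and S. Cook. A new recursion-theoretic characterization of the polytime functions. *Computational Complexity* 2, 1992.
2. C. Böhm and A. Berarducci. Automatic synthesis of typed Λ-programs on term algebras. *Theoretical Computer Science* 39, 1985.
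3. V. Capretta. General recursion via coinductive types. *Logical Methods in Computer Science* 1(2), 2005.
4. S. Catozi, U. Dal Lago and T. Sekiyama. When types intersect and effects get handled. arXiv:2606.09526, 2026.
5. J. H. Conway. Unpredictable iterations. *Proceedings of the Number Theory Conference*, Boulder, 1972.
6. U. Dal Lago and A. Ghyselen. On model-checking higher-order effectful programs. *POPL*, 2024. arXiv:2308.16542.
7. R. Endo and T. Terauchi. Reachability is decidable for ATM-typable finitary PCF with effect handlers. *APLAS*, 2025. arXiv:2508.12572.
8. M. D. Gladstone. Simplifications of the recursion scheme. *Journal of Symbolic Logic* 36, 1971.
9. J. E. Hopcroft and J. D. Ullman. *Introduction to Automata Theory, Languages, and Computation*. Addison-Wesley, 1979.
10. N. Kobayashi. On decidable and undecidable extensions of simply typed lambda calculus. *POPL*, 2025. arXiv:2411.06086.
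11. D. Leivant. Ramified recurrence and computational complexity I. *Feasible Mathematics II*, 1995.
12. M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
13. C.-H. L. Ong. On model-checking trees generated by higher-order recursion schemes. *LICS*, 2006.
14. S. Salvati and I. Walukiewicz. Krivine machines and higher-order schemes. *Information and Computation* 239, 2014.
15. T. Sekiyama, U. Dal Lago and H. Unno. On higher-order model checking of effectful answer-type-polymorphic programs. *OOPSLA*, 2025.
16. T. Sekiyama and H. Unno. Higher-order model checking of effect-handling programs with answer-type modification. *OOPSLA*, 2024.

## A Proofs of Section 5

**Weakening and substitution.** The following facts hold by induction on derivations.

- The free variables of $[\![t]\!]$ are among those of $t$.
- Weakening is admissible and leaves the translation unchanged.
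- Substituting a derivation of a closed value $v:M$ for $x:M$ gives a derivation with $[\![t[v/x]]\!]=[\![t]\!][[\![v]\!]/x]$, and likewise for values and frames.

For the last fact, no closed value has type $\mathbf 0$, so instances of $(\mathsf{dead})$ keep their witness. Abortive and tail-resumptive clauses remain so under substitution of closed values, so modes are preserved.

**Proof of Lemma 5.1.** In flat mode, $r$ is not free in $b_{D,\sigma}$. In general mode, $\bar\pi$ is empty and the claim is $\eta$-conversion. For a let in tail mode, the $\sigma$-alternative of $\varphi(D)$ is internal to $S'$, and both sides equal $\pi_{\varphi(D),\sigma}\,x\,(\lambda y.\,r\,y\,\bar\pi)$.

It remains to treat a handler in tail mode. Here $r:B\to G$ with $G\in S'$, and $\bar\pi$ is a list of variables for the algebra of $S'$. Call a term *stable* if it is unchanged, up to conversion, by substituting $\lambda y\,\bar\pi'.\,r\,y\,\bar\pi$ for $r$. Call a type *late* if it lies outside $S'$ but is reachable from $S'$ along continuation edges. Continuation edges from late types lead to late types.

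Let $T$ range over the tail-resumptive grammar. We prove two claims by simultaneous induction on derivations of $T:F$ and of $J:H\Rightarrow F$, where $J=\mathsf{let}\ y=\diamond\ \mathsf{in}\ T$.

- (a) If $F$ is late, then $r$ is not free in $[\![T]\!]$, respectively $[\![J]\!]_H$.
- (b) If $F\in S'$, then $[\![T]\!]\,\bar\pi$, respectively $[\![J]\!]_H\,c\,\bar\pi$ for a fresh variable $c$, is stable.

The lemma is claim (b) for $u_\sigma:\varphi(D)$.

*Case $T=s$, or rule $(\mathsf{dead})$.* The translation does not contain $r$.

*Case $T=r\,v$.* Then $F=G$, which is not late, and $[\![T]\!]\,\bar\pi=\checkmark(r\,[\![v]\!]\,\bar\pi)$ is stable.

*Case $T=\mathsf{case}(v;T_1,\dots,T_n)$.* Each branch has type $F$ and receives the arguments of the whole term. Apply the induction hypothesis.

*Case $T=\tau(v;y.T')$, with $T':F'$.* If $F$ is late, so is $F'$, and (a) follows. If $F$ and $F'$ are both in $S'$, then
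$$[\![T]\!]\,\bar\pi=\pi_{F,\tau}\,[\![v]\!]\,(\lambda y.[\![T']\!]\,\bar\pi)$$
is stable by (b). If only $F$ is in $S'$, then $F'$ is late and $r$ is absent by (a).

*Case $T=J\langle s\rangle$.* Use the claims for $J$, since $r$ is not free in $s$.

*Case of a frame $J$, with answer map $\psi$.* The rule for lets sends continuation edges to continuation edges. Hence all values of $\psi$, and the answer types of all exit premises, are reachable from $F$ along such edges. This gives (a) by induction.

For (b), the instance is either flat on a non-recursive singleton, or in tail mode with target block $S'$. In both cases $\psi$ takes values in $S'$, and the parameters of the instance begin with the algebra of $S'$. After reducing the outer redexes of $[\![J]\!]_H\,c\,\bar\pi$, the variable $r$ therefore occurs only inside subterms of two forms:

$$[\![T]\!]\,\bar\pi\quad\text{with $T$ typed in $S'$},\qquad\qquad\mathrm{op}_{F',\tau}\,x\,(\lambda z.[\![J]\!]_{H'}(k\,z))\,\bar\pi\quad\text{with }F'\in S'.$$

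The first is stable by induction. The second comes from an exit premise $J:H'\Rightarrow F''$. If $F''\in S'$, it equals $\pi_{F',\tau}\,x\,(\lambda z.[\![J]\!]_{H'}(k\,z)\,\bar\pi)$, which is stable by (b). Otherwise $F''$ is late and (a) applies. ∎

**Proof of Lemma 5.2.** Equation 1 holds because application and $p_E$ commute with $\checkmark$. Equation 2 follows from $p_E(e_E\,z)=z$ and $\eta$-conversion. So does equation 3 for an exit.

For an internal alternative, the left side of equation 3 is

$$\lambda\bar\pi.\ p_E\big(\beta_{E,\sigma}\,x\,(\lambda y.\,k\,y\,\bar\beta)\big)=\lambda\bar\pi.\ \checkmark b_{E,\sigma}[\lambda y\,\bar\pi'.\,p_{E'}(k\,y\,\bar\beta)/r]\ \bar\pi .$$

Put $R=\lambda y.[\![K]\!]_{E'}(k\,y)$. Since $E$ and $E'$ share the list $\bar\beta$, we have $p_{E'}(k\,y\,\bar\beta)=R\,y\,\bar\pi$. Lemma 5.1, with $R$ substituted for $r$, turns the displayed term into $\lambda\bar\pi.\,\checkmark b_{E,\sigma}[R/r]\,\bar\pi$. This equals $\checkmark b_{E,\sigma}[R/r]$. ∎

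**Proof of Proposition 5.3.** We use induction on the derivation. The context is empty, so the last rule is not $(\mathsf{dead})$. Returns and operation calls need no argument.

*Case Application.* A closed function is an abstraction or a fixpoint. For an abstraction, substitution gives $[\![(\lambda x.s)\,w]\!]=\checkmark[\![s[w/x]]\!]$. For a fixpoint, put $v'=v[\mathsf{fix}\,x.v/x]$. Unfolding $Y$ gives
$$[\![(\mathsf{fix}\,x.v)\,w]\!]=\checkmark\checkmark([\![v']\!][\![w]\!])=\checkmark[\![v'\,w]\!].$$

*Case Case.* The scrutinee is an integer $i$ in range, and the translation equals $\checkmark[\![t_i]\!]$.

*Case $K\langle s\rangle$, with $s:D$.* Apply the induction hypothesis to $s$. If $s$ reduces, use Lemma 5.2(1). If $s=\mathsf{return}(v)$, substitute $v$ into the premise for the return body and use Lemma 5.2(2).

Finally, let $s=\sigma(v;y.s')$ be typed by $\sigma[A]\{B\to D'\}\in D$. There is a derivation of $\vdash K:D'\Rightarrow G$, with $G$ as in the frame rule. For an internal alternative it is the same rule instance with its conclusion taken at $D'$. For an exit it is a premise. Hence $y:B\vdash K\langle s'\rangle:G$, with translation $[\![K]\!]_{D'}[\![s']\!]$.

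If $K$ is a let, the condition $\sigma[A]\{B\to G\}\in\varphi(D)$ types the reduct. If $K$ is a handler, it has a $\sigma$-clause, and substituting $v$ and $\lambda y.K\langle s'\rangle$ into the premise for that clause types the reduct. In both cases the reduct translates to
$$b_{D,\sigma}\big[[\![v]\!]/x,\ \lambda y.[\![K]\!]_{D'}[\![s']\!]/r\big],$$
and Lemma 5.2(3) concludes. ∎

## B Proofs of Section 6

To prove Lemma 6.3, we must store a number in an arbitrary answer type from which $\Sigma'$ is accessible. Write $N=N_{\Sigma'}$. A closed function $z$ *acts as* $z'$ if $z\,w\to^*z'\,w$ for all closed arguments $w$. In particular, every function acts as itself.

The next notions are relative to a closed value $k_0:\neg N$.

- We write $t\Downarrow n$ if $t\Rrightarrow k_0\,v$ for some $v\models n$.
- A closed $k:\neg N$ *means* $f:\mathbb N\to\mathbb N$ if $k\,v\Downarrow f(n)$ whenever $v\models n$.
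- A closed $c:\neg\neg N$ *means* $n$ if $c\,k\Downarrow f(n)$ whenever $k$ means $f$.

Thus $k_0$ means the identity, and $\lambda k.\,k\,v$ means $n$ if $v\models n$.

A *cell* for a function type $T$ consists of a value $\mathrm{put}[x]:T$, with $x:N$, and a computation $\mathrm{take}[z]:N!\emptyset$, with $z:T$. We require that if $v\models n$ and $z$ acts as $\mathrm{put}[v]$, then $\mathrm{take}[z]\to^*\mathsf{return}(v')$ for some $v'\models n$.

A *channel* for $T$ consists of a value $\mathrm{put}[x]:T$ and a computation $\mathrm{get}[y,z]:Z$. Here $z:T$, one of $x,y$ has type $\neg N$, and the other has type $\neg\neg N$. We require, for every $k_0$, that if one of $x,y$ means $f$, the other means $n$, and $z$ acts as $\mathrm{put}[x]$, then $\mathrm{get}[y,z]\Downarrow f(n)$.

**Lemma B.1 (Storage).** *The first type of an access path to $\Sigma'$ has a cell if all steps are positive, and a channel otherwise.*

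*Proof.* We work backwards along the path. Its last type $L\to M!\Sigma'$ has the cell

$$\mathrm{put}[x]=\lambda\_.(x\,1;\mathsf{return}(d)),\qquad\mathrm{take}[z]=\mathsf{return}(\lambda\_.(z\,d;\mathsf{return}(1))).$$

Consider a step from $T=L\to M!\Sigma$ to a component $T'$. Let $T''=T'$ if the step is positive, and $T''=\neg T'$ if it is negative. Define a value $\mathrm{in}[x]:T$, with $x:T''$, and a computation $\mathrm{out}[z]:T''!\emptyset$, with $z:T$, as follows. In the table, $\sigma:A\rightsquigarrow B$ belongs to $\Sigma$.

| $T'$ | $\mathrm{in}[x]$ | $\mathrm{out}[z]$ |
|---|---|---|
| $M$ | $\lambda\_.\mathsf{return}(x)$ | $\mathrm{run}(z\,d)$ |
| $A$ | $\lambda\_.\sigma(x;\_.\Omega)$ | $\mathsf{with}\ \{\sigma(x;\_)\mapsto\mathsf{return}(x)\}\ \mathsf{handle}\ z\,d$ |
| $L$ | $\lambda y.(\mathrm{run}(x\,y);\mathsf{return}(d))$ | $\mathsf{return}(\lambda y.(\mathrm{run}(z\,y);\mathsf{return}(1)))$ |
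| $B$ | $\lambda\_.\sigma(d;y.(\mathrm{run}(x\,y);\mathsf{return}(d)))$ | $\mathsf{return}(\lambda y.(\mathrm{run}(H);\mathsf{return}(1)))$ |

In the last row,

$$H=\mathsf{with}\ \{\mathsf{return}(\_)\mapsto\mathsf{return}(d),\ \sigma(\_;r)\mapsto r\,y\}\ \mathsf{handle}\ (z\,d;\mathsf{return}(d)).$$

This handler is tail-resumptive. It can therefore be given whichever type in $\mathcal H\cup\mathcal T$ makes $\Sigma$ resumable.

Suppose $z$ acts as $\mathrm{in}[x]$, with $x$ closed. In the first two rows, $\mathrm{out}[z]\to^*\mathsf{return}(x)$. In the last two, $\mathrm{out}[z]=\mathsf{return}(q)$, where $q\,w\Rrightarrow x\,w$ for all closed $w$. Indeed, $q\,w$ reduces to $x\,w$ under frames that only pass on or discard a returned value, and the outermost of these returns $1$.

Let primes denote the cell or channel already built for $T'$.

*Positive step.* Put $\mathrm{put}[x]=\mathrm{in}[\mathrm{put}'[x]]$. Define $\mathrm{take}[z]$ or $\mathrm{get}[y,z]$ by binding $z'$ to the result of $\mathrm{out}[z]$ and continuing with $\mathrm{take}'[z']$ or $\mathrm{get}'[y,z']$. The required property is inherited from $T'$.

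*Negative step, where $T'$ has a cell.* Define a channel by

$$\mathrm{put}[k]=\mathrm{in}[\lambda z'.\,\mathsf{let}\ v=\mathrm{take}'[z']\ \mathsf{in}\ k\,v],\qquad\mathrm{get}[c,z]=\mathsf{let}\ q=\mathrm{out}[z]\ \mathsf{in}\ c\,(\lambda v.\,q\ \mathrm{put}'[v]).$$

If $v\models n$, then $q\ \mathrm{put}'[v]\Rrightarrow k\,v'$ with $v'\models n$. So the argument passed to $c$ means $f$ whenever $k$ does, as required.

*Negative step, where $T'$ has a channel.* Exchange the two roles:

$$\mathrm{put}[x]=\mathrm{in}[\lambda z'.\,\mathrm{get}'[x,z']],\qquad\mathrm{get}[y,z]=\mathsf{let}\ q=\mathrm{out}[z]\ \mathsf{in}\ q\ \mathrm{put}'[y].$$

Then $\mathrm{get}[y,z]\Rrightarrow\mathrm{get}'[x,\mathrm{put}'[y]]\Downarrow f(n)$. ∎

**Proof of Lemma 6.3.** Let $M!\Sigma\Rightarrow U$ in $\mathcal H$ witness the edge, and let $P$ be the routine for $\gamma$. Lemma B.1 gives a cell or a channel for $\mathbf 1\to U$. We use the handler

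$$h=\{\mathsf{return}(\_)\mapsto\mathrm{put}[x_0]\,1,\quad\sigma_\Sigma(\_;r)\mapsto\mathrm{step}[\lambda\_.\,r\,d]\}$$

at type $M!\Sigma\Rightarrow U$. In each of three cases below, we choose $x_0$, a computation $\mathrm{step}[z]:U$, and a notion of a value *of stage $j$*. The value $x_0$ will have stage $0$, and the following will hold:

$(*)$ If $z$ acts as $\mathrm{put}[x']$ with $x'$ of stage $j$, then $\mathrm{step}[z]\to^*\mathrm{put}[x'']\,1$ for some $x''$ of stage $j+1$.

Assume this for the moment. By induction on $m$, if $t$ counts $m$, then $\mathsf{with}\ h\ \mathsf{handle}\ t\to^*\mathrm{put}[x']\,1$ for some $x'$ of stage $m$. In the inductive step, the thunk $\lambda\_.\,r\,d$ handles a computation counting $m-1$. It therefore acts as $\mathrm{put}$ of a value of that stage, and $(*)$ applies. Consequently, if $x\models m$, the value

$$z_x=\lambda\_.\ \mathsf{with}\ h\ \mathsf{handle}\ (x\,1;\mathsf{return}(d))$$

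acts as $\mathrm{put}$ of a value of stage $m$.

*Case Cell.* A value has stage $j$ if it represents $\gamma^j(n_0)$. Take $x_0=\overline{n_0}$ and

$$\mathrm{step}[z]=\mathsf{let}\ v'=\mathrm{run}(\mathsf{let}\ v=\mathrm{take}[z]\ \mathsf{in}\ P[v])\ \mathsf{in}\ \mathrm{put}[v']\,1 .$$

Property $(*)$ follows from the specifications of the cell and of $P$. The required direct routine is $\mathrm{take}[z_x]$.

In the other two cases, let $k_0$ be the continuation passed to the routine under construction.

*Case Channel, with $\mathrm{put}$ taking values of type $\neg N$.* A value has stage $j$ if it means $\gamma^j$. Take $x_0=k_0$ and

$$\mathrm{step}[z]=\mathrm{put}\big[\lambda v.\,P[v,\ \lambda v'.\,\mathrm{get}[\lambda k.\,k\,v',\,z]]\big]\,1 .$$

On an argument $v\models n$, the stored function reaches $\mathrm{get}[\lambda k.\,k\,v',z]$ with $v'\models\gamma(n)$, and this term satisfies $\Downarrow\gamma^j(\gamma(n))$. So $(*)$ holds. The required CPS routine is $\mathrm{get}[\lambda k.\,k\,\overline{n_0},\,z_x]$.

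*Case Channel, with $\mathrm{put}$ taking values of type $\neg\neg N$.* A value has stage $j$ if it means $\gamma^j(n_0)$. Take $x_0=\lambda k.\,k\,\overline{n_0}$ and

$$\mathrm{step}[z]=\mathrm{put}\big[\lambda k.\,\mathrm{get}[\lambda v.\,P[v,k],\,z]\big]\,1 .$$

If $k$ means $f$, then $\lambda v.P[v,k]$ means $f\circ\gamma$. The stored value applied to $k$ therefore satisfies $\Downarrow f(\gamma^{j+1}(n_0))$, which gives $(*)$. The required CPS routine is $\mathrm{get}[k_0,z_x]$. ∎

## C Proofs of Section 7

**Proof of Theorem 7.1(1).** The modified Post correspondence problem is undecidable [9]. It asks, given homomorphisms $g_1,g_2:\{\sigma_1,\dots,\sigma_k\}^*\to\{a,b\}^*$, whether $g_1(\sigma_1w)=g_2(\sigma_1w)$ for some word $w$.

Regard all letters as operations. For a word $u=a_1\cdots a_m$, write $u\cdot t$ for $a_1(1;\_.\cdots a_m(1;\_.\,t))$. For $j=1,2$ define

$$h_j=\{\mathsf{return}(\_)\mapsto\mathsf{return}(1)\}\cup\{\sigma_i(\_;r)\mapsto g_j(\sigma_i)\cdot(r\,1)\mid1\le i\le k\}.$$

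Let $|E|$ be the word of operation names along an HEB computation type $E$. By induction on $E$, a typing $h_j:E\Rightarrow F$ forces $|E|\in\{\sigma_1,\dots,\sigma_k\}^*$ and $|F|=g_j(|E|)$. Conversely, these two conditions give such a typing if all value types in $E$ and $F$ are $\mathbf 1$.

Put $s=\sigma_1(1;\_.\,f\,1)$ and

$$t=(\lambda\_.\,\mathsf{return}(1))\ \big(\lambda f.\ \mathsf{case}(1;\ \mathsf{with}\ h_1\ \mathsf{handle}\ s,\ \mathsf{with}\ h_2\ \mathsf{handle}\ s)\big).$$

Any typing of $t$ assigns some type $M\to E$ to $f$ and one type to both branches. Hence $g_1(\sigma_1|E|)=g_2(\sigma_1|E|)$. Conversely, given a solution $w$, choose $E$ with $|E|=w$ and all value types $\mathbf 1$. Taking $f:\mathbf 1\to E$ gives $\vdash t:\mathsf{return}[\mathbf 1]$. So $t$ is typable, and has type $\mathsf{return}[\mathbf 1]$, exactly when the instance has a solution. ∎

**Proof of Theorem 7.1(2).** Let $m\ge1$ bound all integers, case arities and base types in the input judgement, including its annotations. Replacing every base type larger than $\mathbf m$ by $\mathbf m$ preserves derivations of that judgement. We may therefore consider only base types up to $\mathbf m$.

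Under this restriction, the set of types of a term in a given context is finite and computable, by recursion on the term. Annotations determine the contexts of the premises for abstractions, fixpoints and operation calls. For a let, each of the finitely many types of the first part determines, through its leaf, the type of the bound variable.

For a handler $h$ applied to a computation of type $E$, compute the set of $F$ with $h:E\Rightarrow F$ by an inner recursion on $E$. If $E=\mathsf{return}[M]$, take the types of the return body under $x:M$. If $E=\sigma[A]\{B\to E'\}$, take the types of $u_\sigma$ under $x:A,\ r:B\to G$, for the finitely many $G$ with $h:E'\Rightarrow G$. The set is empty if $h$ has no $\sigma$-clause.

Variables and integers have finitely many types, and each remaining rule combines finitely many types of immediate subterms. ∎
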